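\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NS}{NS}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
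\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Theta groups of hyperk\"ahler manifolds via torus orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short topological computation of the commutator pairings of O'Grady's theta groups on hyperk\"ahler manifolds of Kummer type and of type OG6. The pairing of a line bundle is a holonomy, and it can be read off from one orbit of a torus acting on a moduli space of sheaves. We recover O'Grady's theorems on line bundles and on rank $4$ vector bundles, with one necessary correction: on a manifold of type OG6, a primitive line bundle of divisibility $2$ and square $\equiv-2\pmod 8$ has a non degenerate pairing, and not a trivial one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
A hyperk\"ahler (HK) manifold $X$ of type $\Kum_n$, $n\ge 2$, or of type OG6 carries a canonical abelian group $T(X)$ of automorphisms acting trivially on $H^2(X;\ZZ)$. This group is $(\ZZ/(n+1))^4$ in the first case and $(\ZZ/2)^8$ in the second. Adapting Mumford's construction for abelian varieties~\cite{Mum}, O'Grady~\cite{OG} attached to a line bundle $L$ on $X$ a central extension $\cG(L)$ of $T(X)$ by $\CC^*$, the theta group, and computed its commutator pairing $e^L$. When $e^L$ is non degenerate, $\cG(L)$ is a Heisenberg group, and this strongly constrains the projective models of $X$. The result for Kummer type has since been applied in~\cite{ABGR,GRS}.

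The only proof we know of is the original one. It deforms the pair $(X,L)$ to special pairs, which requires the global Torelli theorem and results on monodromy. The special pairs are then studied by means of Lagrangian fibrations, double covers and, for OG6, two moduli spaces and a Fourier--Mukai transform.

Here we show that none of this is needed. The pairing $e^L$ is a topological invariant of $c_1(L)$ and of the action of $T(X)$. Hence it may be computed on one fixed manifold in each deformation class, even though $c_1(L)$ need not be of type $(1,1)$ there. A single formula then covers both classes. From the literature we take the standard descriptions of $T(X)$ and of the lattice $H^2$, which are also the starting point of~\cite{OG}.

\subsection{Main results}
We write $q$ for the Beauville--Bogomolov--Fujiki (BBF) form. The divisibility $\dv(L)$ is the non negative generator of the ideal $q(c_1(L),H^2(X;\ZZ))$. The three statements below correspond to Theorems~1.1, 1.2 and~1.3 in~\cite{OG}. Their sharper forms, which give the cokernel of the pairing in all cases, are Theorems~\ref{thm:kum}, \ref{thm:og6} and~\ref{thm:rk4}.

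\begin{thm}\label{thm:A}
Let $L$ be a primitive line bundle on a HK manifold of type $\Kum_n$. Then $\cG(L)$ is a Heisenberg group if and only if $\gcd\{n+1,q(L)/2\}=1$. If this holds, then either $\dv(L)=1$, or $\dv(L)=2$ and $n$ is even.
\end{thm}

\begin{thm}\label{thm:B}
Let $L$ be a primitive line bundle on a HK manifold of type OG6. Then $\cG(L)$ is a Heisenberg group if and only if $4\nmid q(L)$.
\end{thm}

\begin{thm}\label{thm:C}
Let $\cF$ be a simple rank $4$ vector bundle on a HK fourfold $X$ of Kummer type. Suppose that $g^*\cF\cong\cF$ for all $g\in T(X)$ and that $\dv(\det\cF)=2$. Then $\cG(\cF)$ is a Heisenberg group if and only if $3\nmid q(\det\cF)$.
\end{thm}

Theorem~\ref{thm:A} is equivalent to O'Grady's statement, and Theorem~\ref{thm:C} applies in particular to the stable bundles that he considers. Theorem~\ref{thm:B} differs from Theorem~1.2 in~\cite{OG}, which also requires $\dv(L)=1$. \emph{That statement is false}: it fails exactly when $\dv(L)=2$ and $q(L)\equiv-2\pmod 8$. In Subsection~\ref{subsec:corr} we give a counterexample and locate the error. In every other case our results agree with those of~\cite{OG}.

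\subsection{Outline of the paper}
Section~\ref{sec:theta} contains the general argument. We express $e^L(g,h)$ in terms of the degree of $L$ on a real $2$-torus mapped equivariantly to $X$. If $T(X)$ is the $m$-torsion of a torus $G$ acting on an ambient space, this degree is determined modulo $m^2$ by one $G$-orbit. In Section~\ref{sec:kum} the ambient space is the Hilbert scheme of an abelian surface. In Section~\ref{sec:og6} it is O'Grady's moduli space of rank $2$ sheaves. Section~\ref{sec:rk4} reduces Theorem~\ref{thm:C} to line bundles by taking determinants.

Several ingredients are classical. Lemma~\ref{lmm:hol} is the usual relation between commutators and curvature in prequantization~\cite{Kos}. On a complex torus the same computation expresses the commutator pairing through the Riemann form~\cite[Chapter~6]{BL}. The maps that untwist the Albanese fibration, which we use in Proposition~\ref{prp:orbit}, go back to Beauville~\cite{Bea} and Yoshioka~\cite{Yos}, and Lemma~\ref{lmm:grr} is a computation of the kind made in~\cite{Yos}. The use of the divisor of non locally free sheaves as a class with trivial pairing is borrowed from~\cite{OG}.

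\section{Theta groups and holonomy}\label{sec:theta}

\subsection{Translations and theta groups}
Let $\Aut^0(X)$ be the group of automorphisms of a HK manifold $X$ that act trivially on $H^2(X;\ZZ)$. We use the following results.
\begin{enumerate}
\item In a family of HK manifolds, the groups $\Aut^0$ of the fibers form a local system of finite groups acting on the family~\cite[Theorem~2.1]{HT}.
\item For the generalized Kummer manifold of a $2$-dimensional complex torus $A$ one has $\Aut^0(K_n(A))=A[n+1]\rtimes\{\pm1\}$~\cite[Corollary~5]{BNS}.
\item If $X$ is of type OG6, then $\Aut^0(X)\cong(\ZZ/2)^8$~\cite[Theorem~4.2]{MW} (a slip in the proof is repaired in~\cite[Subsection~4.9]{OG}).
\end{enumerate}
For type $\Kum_n$, the group $T(X)<\Aut^0(X)$ is the subgroup corresponding to $A[n+1]$. It is intrinsic, being generated by the elements of order greater than $2$. For type OG6 one sets $T(X)=\Aut^0(X)$. From now on all HK manifolds are of one of these types, and $m$ is the exponent of $T(X)$. Thus $m=n+1$ or $m=2$ respectively.

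Let $\cF$ be a simple vector bundle on $X$ with $g^*\cF\cong\cF$ for all $g\in T(X)$, for example any line bundle. Its theta group $\cG(\cF)$ consists of the automorphisms of the total space of $\cF$ that are linear on the fibers and cover an element of $T(X)$. It is a central extension of $T(X)$ by $\CC^*$. The commutator pairing is
\[
e^{\cF}(g,h):=\wt g\,\wt h\,\wt g^{-1}\wt h^{-1}\in\CC^*,\qquad g,h\in T(X),
\]
where $\wt g,\wt h\in\cG(\cF)$ are lifts of $g,h$. It is alternating and bimultiplicative, so its values are $m$-th roots of $1$. Let $E^{\cF}\colon T(X)\to\Hom(T(X),\CC^*)$ be the associated homomorphism. The group $\cG(\cF)$ is a Heisenberg group if and only if $e^{\cF}$ is non degenerate, that is, $\coker E^{\cF}=0$~\cite[p.~294]{Mum}.

Let $X,Y$ be deformation equivalent, and choose a path from $Y$ to $X$ through families of HK manifolds. There is a diffeomorphism $\phi\colon Y\to X$ which induces parallel transport along the path and conjugates $T(Y)$ to $T(X)$. Indeed, after subdividing the path and passing to Kuranishi families, we may assume that we have a smooth fiber bundle over $[0,1]$. By Item~(1), $T(Y)$ acts on it fiberwise. Average a lift of the vector field $d/dt$ over $T(Y)$ and take its flow. We call $\phi$ a \emph{transport map}, and we use it to identify $T(X)$ with $T(Y)$. Like every parallel transport operator, $\phi^*$ is an isometry for the BBF forms.

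\subsection{The commutator as a holonomy}
Let $g,h\in T(X)$. A \emph{$(g,h)$-plane} is a smooth map $\rho\colon\RR^2\to X$ such that
\[
\rho(s+1,t)=g\rho(s,t),\qquad \rho(s,t+1)=h\rho(s,t).
\]
Such maps exist. In fact they are the smooth sections of the fiber bundle $(\RR^2\times X)/\ZZ^2\to\RR^2/\ZZ^2$, and a bundle over a surface with connected and simply connected fiber has a section. A $(g,h)$-plane factors through the torus $\RR^2/m\ZZ^2$, and so it defines a class $[\rho]\in H_2(X;\ZZ)$.

\begin{lmm}\label{lmm:hol}
For every line bundle $L$ on $X$ and every $(g,h)$-plane $\rho$,
\[
e^L(g,h)=\exp\Bigl(\frac{2\pi i}{m^2}\,\la c_1(L),[\rho]\ra\Bigr).
\]
\end{lmm}

\begin{proof}
Rescale the lifts $\wt g,\wt h\in\cG(L)$ so that $\wt g^m=\wt h^m=1$. They commute up to an $m$-th root of $1$, hence they generate a finite group. By averaging we get a smooth connection $\nabla$ on $L$ preserved by $\wt g$ and $\wt h$. Its Chern form $\omega=\frac{i}{2\pi}\nabla^2$ is invariant under $g$ and $h$, and therefore
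\[
\la c_1(L),[\rho]\ra=m^2\int_{[0,1]^2}\rho^*\omega .
\]
By Stokes' theorem, the right hand side of the asserted formula is thus the holonomy of $\rho^*\nabla$ counterclockwise around the unit square.

We compute this holonomy directly. Let $x=\rho(0,0)$. Parallel transport along the bottom side is a map $L_x\to L_{gx}$, so it equals $a\wt g$ for some $a\in\CC^*$. Likewise, transport up the left side equals $b\wt h$ for some $b\in\CC^*$. Since $\nabla$ is invariant, transport up the right side is $\wt g(b\wt h)\wt g^{-1}$, and transport along the top side is $\wt h(a\wt g)\wt h^{-1}$. The route ``bottom, then right'' therefore gives $ab\,\wt g\wt h$, and the route ``left, then top'' gives $ab\,\wt h\wt g$. Their ratio is $e^L(g,h)$.
\end{proof}

\subsection{The orbit formula}
Let $G$ be a compact torus and $\Gamma=H_1(G;\ZZ)$. We identify $G$ with $(\Gamma\otimes\RR)/\Gamma$, and $H^2(G;\ZZ)$ with the group of integral alternating forms on $\Gamma$. The elements of $G[m]$ are the points $\gamma/m$ with $\gamma\in\Gamma$.

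Suppose that we are given a continuous action of $G$ on a space $M$, a HK manifold $Y$ with $T(Y)=G[m]$, and a $G[m]$-equivariant continuous map $j\colon Y\to M$. Choose $y_0\in Y$, and let
\[
o\colon G\to M,\qquad o(z):=z\cdot j(y_0)
\]
be the orbit map.

\begin{prp}\label{prp:orbit}
Let $\phi\colon Y\to X$ be a transport map and $L$ a line bundle on $X$. Suppose that $\phi^*c_1(L)=j^*\lambda+\cl(D)$, where $\lambda\in H^2(M;\ZZ)$ and $D$ is a $T(Y)$-invariant divisor on $Y$, possibly zero. Then for all $\gamma,\gamma'\in\Gamma$
\[
e^L\Bigl(\frac{\gamma}{m},\frac{\gamma'}{m}\Bigr)=\exp\Bigl(-\frac{2\pi i}{m^2}\,(o^*\lambda)(\gamma,\gamma')\Bigr).
\]
\end{prp}

\begin{proof}
Let $g=\gamma/m$ and $h=\gamma'/m$, and let $\rho$ be a $(g,h)$-plane in $Y$. Then $\phi\circ\rho$ is a $(g,h)$-plane in $X$. The action of $T(Y)$ on meromorphic functions preserves $\cO_Y(D)$, so this line bundle has trivial pairing. By Lemma~\ref{lmm:hol}, $m^2$ divides $\la\cl(D),[\rho]\ra$. By the same lemma applied to $L$, it remains to prove that
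\begin{equation}\label{cong}
(o^*\lambda)(\gamma,\gamma')+\la j^*\lambda,[\rho]\ra\equiv0\pmod{m^2}.
\end{equation}
Define $u\colon G\times Y\to M$ by $u(z,y):=(-z)\cdot j(y)$. Since $H^1(Y;\ZZ)=0$ and $-1$ acts trivially on $H^2(G;\ZZ)$, the K\"unneth formula gives
\[
u^*\lambda=\mathrm{pr}_G^*(o^*\lambda)+\mathrm{pr}_Y^*(j^*\lambda).
\]
Hence the left hand side of~\eqref{cong} is the degree of the pull-back of $\lambda$ by
\[
\RR^2/m\ZZ^2\longrightarrow M,\qquad (s,t)\mapsto u\Bigl(\frac{s\gamma+t\gamma'}{m},\,\rho(s,t)\Bigr).
\]
This map is $\ZZ^2$-periodic, because $j$ is equivariant. It therefore factors through the covering $\RR^2/m\ZZ^2\to\RR^2/\ZZ^2$, which has degree $m^2$. This proves~\eqref{cong}.
\end{proof}

\section{The commutator pairing for Kummer type}\label{sec:kum}

\subsection{Preliminaries}
Let $A$ be a $2$-dimensional complex torus, let $n\ge2$ and $m=n+1$. The manifold $K_n(A)$ is the fiber over $0$ of the summation map $A^{[m]}\to A$. For $\ell\in H^2(A;\ZZ)$, let $\mu(\ell)\in H^2(A^{[m]};\ZZ)$ be the symmetrization of $\ell$, which comes from the class $\sum_i\mathrm{pr}_i^*\ell$ on $A^m$. Let $\delta\in H^2(A^{[m]};\ZZ)$ be the usual half of the divisor of non reduced subschemes. We use the same symbols for the restrictions to $K_n(A)$. By~\cite{Bea,Yos},
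\begin{equation}\label{latkum}
H^2(K_n(A);\ZZ)=\mu(H^2(A;\ZZ))\oplus\ZZ\delta,\qquad q(\mu(\ell)+x\delta)=\ell^2-2mx^2 .
\end{equation}
By the normal form of integral alternating forms, each $\ell\in H^2(A;\ZZ)$ can be written as
\begin{equation}\label{normal}
\ell=a_1\,\eta_1\eta_2+a_2\,\eta_3\eta_4,\qquad a_1\mid a_2,
\end{equation}
for a suitable basis $\eta_1,\dots,\eta_4$ of $H^1(A;\ZZ)$ with $\int_A\eta_1\eta_2\eta_3\eta_4=1$. The elementary divisors $a_1,a_2$ are determined up to sign: $a_1$ is the largest integer dividing $\ell$, and $\ell^2=2a_1a_2$.

\subsection{Main result}
\begin{thm}\label{thm:kum}
Let $L$ be a line bundle on a HK manifold $X$ of type $\Kum_n$. Let $\phi\colon K_n(A)\to X$ be any transport map, and write $\phi^*c_1(L)=\mu(\ell)+x\delta$. Then
\begin{equation}\label{pairkum}
e^L\Bigl(\frac{\gamma}{m},\frac{\gamma'}{m}\Bigr)=\exp\Bigl(-\frac{2\pi i}{m}\,\ell(\gamma,\gamma')\Bigr),\qquad\gamma,\gamma'\in H_1(A;\ZZ).
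\end{equation}
If $a_1,a_2$ are the elementary divisors of $\ell$ and $b_i:=\gcd\{a_i,n+1\}$, then
\[
\coker E^L\cong(\ZZ/b_1)^2\oplus(\ZZ/b_2)^2 .
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prp:orbit} to $G=A$ acting on $M=A^{[m]}$ by translations. Take for $j$ the inclusion of $Y=K_n(A)$, and for $y_0$ a reduced subscheme $\{p_1,\dots,p_m\}$. Then $o(z)=\{p_1+z,\dots,p_m+z\}$, and so $o^*\mu(\ell)=m\ell$. The orbit misses the divisor of non reduced subschemes and $H^2(A;\ZZ)$ is torsion free, so $o^*\delta=0$. This proves~\eqref{pairkum}. The cokernel is then read off from~\eqref{normal}.
\end{proof}

\begin{rmk}
Theorem~3.2 in~\cite{OG} is the case in which $\phi$ comes from a deformation of the pair $(X,L)$ and $\ell=a_1e_1+a_2e_2$, with $e_1,e_2$ a standard basis of a hyperbolic plane and $a_1\mid a_2$. Such a class has elementary divisors $a_1,a_2$. For algebraic $\ell$, Formula~\eqref{pairkum} is Proposition~3.6 in~\cite{OG}, up to replacing the pairing by its inverse.
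\end{rmk}

\subsection{Proof of Theorem~\ref{thm:A}}
Keep the notation of Theorem~\ref{thm:kum}. Since $H^2(A;\ZZ)$ is unimodular, \eqref{latkum} gives
\begin{equation}\label{invariants}
q(L)/2=a_1a_2-mx^2,\qquad \dv(L)=\gcd\{a_1,2mx\}.
\end{equation}
The pairing is non degenerate if and only if $a_1a_2$ is prime to $m$, that is, if and only if $q(L)/2$ is prime to $m$. Suppose that this holds. As $L$ is primitive, $a_1$ is also prime to $x$, and hence $\dv(L)=\gcd\{a_1,2\}$. If $\dv(L)=2$ then $a_1$ is even, so $m$ is odd and $n$ is even.\qed

\section{The commutator pairing for type OG6}\label{sec:og6}

\subsection{Main result}
A primitive class on a manifold of type OG6 has divisibility $1$ or $2$, see~\eqref{latog} below. The following result contains Theorem~\ref{thm:B}.

\begin{thm}\label{thm:og6}
Let $L$ be a primitive line bundle on a HK manifold $X$ of type OG6.
\begin{enumerate}
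\item If $4\nmid q(L)$, then $e^L$ is non degenerate.
\item If $4\mid q(L)$ and $\dv(L)=1$, then $\coker E^L\cong(\ZZ/2)^4$.
\item If $4\mid q(L)$ and $\dv(L)=2$, then $e^L$ is trivial.
\end{enumerate}
\end{thm}

\subsection{Preliminaries}\label{subsec:prelog}
We work with the original example of~\cite{OG6}. Let $(J,\Theta)$ be the Jacobian of a genus $2$ curve, with $\NS(J)=\ZZ\Theta$. Let $\cP$ be the Poincar\'e bundle on $J\times\wh J$. Let $M$ be the moduli space of semistable sheaves on $J$ with Chern character $v=(2,0,-2)$, and let $K\subset M$ be the fiber over $0$ of the map $(\sum c_2,\det)\colon M\to J\times\wh J$. The blow up $Y$ of $K$ along its reduced singular locus is a HK manifold of type OG6~\cite{OG6,LS}. Let $j\colon Y\to M$ be the natural map.

The torus $G:=J\times\wh J$ acts on $M$ by $(x,y)\cdot[F]=[\tau_{x*}F\otimes\cP_y]$, where $\tau_x$ is translation by $x$. The subgroup $G[2]$ preserves $K$, and the induced action on $Y$ is trivial on $H^2$~\cite[Lemma~4.1]{MW}. This action is faithful, because the sheaves $(I_x\otimes\cP_y)\oplus(I_{-x}\otimes\cP_{-y})$ form a copy of $G/\pm1$ in $K$, on which $G[2]$ acts by translations. Since both groups have order $2^8$, we get $T(Y)=G[2]$.

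The orthogonal $v^\perp$ in the Mukai lattice of $J$ consists of the vectors
\[
\xi=(r,\ell,r),\qquad r\in\ZZ,\quad \ell\in H^2(J;\ZZ),
\]
and $\xi^2=\ell^2-2r^2$. Put $\xi^\vee=(r,-\ell,r)$. We quote three facts about $H^2(Y;\ZZ)$.
\begin{enumerate}
\item[(a)] The Mukai homomorphism of the stable locus extends to a homomorphism $\theta\colon v^\perp\to H^2(M;\ZZ)$~\cite[Subsection~3.2]{PR1}. Thus, if $\cE$ is a flat family of stable sheaves on $J\times S$ with classifying map $f\colon S\to M$, and $p\colon J\times S\to S$ is the projection, then in rational cohomology
\[
f^*\theta(\xi)=\text{the degree $2$ part of }\ p_*\bigl(\ch(\cE)\,\xi^\vee\bigr).
\]
(The overall sign of $\theta$ is a convention and plays no role.)
\item[(b)] The map $\wt\theta:=j^*\circ\theta$ is an isometric embedding of Hodge structures, and
\[
H^2(Y;\ZZ)=\wt\theta(v^\perp)\oplus_\perp\ZZ\alpha,
\]
where $2\alpha$ is the class of the exceptional divisor and $q(\alpha)=-2$~\cite[Theorem~1.7]{PR1}, \cite[Theorem~3.1]{PR2}.
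\item[(c)] The closure $B\subset Y$ of the locus of stable non locally free sheaves is a divisor, whose class $\beta$ satisfies $q(\beta)=-4$ and $q(\beta,\alpha)=2$~\cite[Theorem~3.5.1]{Rap}.
\end{enumerate}
Let $\epsilon:=\wt\theta(1,0,1)$. By~(b) we have an orthogonal decomposition
\begin{equation}\label{latog}
H^2(Y;\ZZ)\cong H^2(J;\ZZ)\oplus\ZZ\epsilon\oplus\ZZ\alpha,\qquad q(\epsilon)=q(\alpha)=-2 .
\end{equation}
By~(c), the class $\beta+\alpha$ is algebraic, orthogonal to $\alpha$, and of square $-2$. So it equals $\wt\theta(r,c\Theta,r)$ for integers $r,c$ with $r^2-c^2=1$. Hence
\begin{equation}\label{beta}
\beta=\pm\epsilon-\alpha,\qquad H^2(Y;\ZZ)=\wt\theta(v^\perp)\oplus\ZZ\beta .
\end{equation}
The divisor $B$ is $T(Y)$-invariant, since translations and twists by $\cP_y$ preserve stability and local freeness. Thus Proposition~\ref{prp:orbit} applies to every class.

\subsection{The orbit of a stable sheaf}
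Let $F$ be a stable sheaf with $[F]\in K$, and let $o\colon G\to M$ be its orbit map. Let $\xi=(r,\ell,r)\in v^\perp$, and choose a basis $\eta_1,\dots,\eta_4$ of $H^1(J;\ZZ)$ in which $\ell$ has the form~\eqref{normal}. There is a basis $\zeta_1,\dots,\zeta_4$ of $H^1(\wh J;\ZZ)$ such that $P:=c_1(\cP)=\sum_i\eta_i\zeta_i$.

\begin{lmm}\label{lmm:grr}
We have $o^*\theta(\xi)=2(\omega_1+\omega_2)$, where
\begin{align*}
\omega_1&=a_1\,\eta_1\eta_2+a_2\,\zeta_1\zeta_2-r(\eta_1\zeta_1+\eta_2\zeta_2),\\
\omega_2&=a_2\,\eta_3\eta_4+a_1\,\zeta_3\zeta_4-r(\eta_3\zeta_3+\eta_4\zeta_4).
\end{align*}
\end{lmm}

\begin{proof}
On $J\times G$, with coordinates $(w,x,y)$, the map $o$ classifies the family $\cE=d^*F\otimes\mathrm{pr}_{w,y}^*\cP$, where $d(w,x,y)=w-x$. Let $\Delta$ be the class of $\{w=x\}$. Then
\[
\ch(\cE)=2(1-\Delta)\exp(P),
\]
where $P$ is pulled back by $\mathrm{pr}_{w,y}$. We apply~(a). The degree $2$ part of $p_*(\Delta\exp(P)\,\xi^\vee)$ is the class $rP-\ell$ on $G$. Since $P^2/2=-\sum_{i<k}\eta_i\eta_k\zeta_i\zeta_k$, the degree $2$ part of $p_*(\exp(P)\,\xi^\vee)$ is
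\[
-p_*(\ell\cdot P^2/2)=a_1\,\zeta_3\zeta_4+a_2\,\zeta_1\zeta_2 .
\]
Hence $o^*\theta(\xi)=2(a_1\zeta_3\zeta_4+a_2\zeta_1\zeta_2+\ell-rP)$. The equality holds integrally because $H^2(G;\ZZ)$ is torsion free.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:og6}}
Choose a transport map $\phi\colon Y\to X$. By~\eqref{beta} we may write $\phi^*c_1(L)=\wt\theta(r,\ell,r)+k\beta$. Proposition~\ref{prp:orbit}, with $m=2$ and $D=kB$, and Lemma~\ref{lmm:grr} give
\begin{equation}\label{pairog}
e^L(\gamma/2,\gamma'/2)=(-1)^{(\omega_1+\omega_2)(\gamma,\gamma')},\qquad\gamma,\gamma'\in H_1(G;\ZZ).
\end{equation}
So $e^L$ is the orthogonal sum of two alternating forms on $(\ZZ/2)^4$, the reductions of $\omega_1$ and $\omega_2$. Each has Pfaffian $a_1a_2-r^2$ modulo $2$, and each vanishes if and only if $a_1,a_2,r$ are all even.

In the decomposition~\eqref{latog} we have $\phi^*c_1(L)=\ell+(r\pm k)\epsilon-k\alpha$. Therefore
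\[
q(L)/2=a_1a_2-(r\pm k)^2-k^2\equiv a_1a_2-r^2\pmod2,
\]
and $\dv(L)$ is even if and only if $a_1$ and $a_2$ are both even. There are three cases.
\begin{enumerate}
\item If $4\nmid q(L)$, the Pfaffians are odd, and both forms are non degenerate.
\item If $4\mid q(L)$ and $\dv(L)=1$, both forms are degenerate and non zero. Each has rank $2$, and so $\coker E^L\cong(\ZZ/2)^4$.
\item If $4\mid q(L)$ and $\dv(L)=2$, then $a_1,a_2$ are even, and hence so is $r$. Both forms vanish.\qed
\end{enumerate}

\subsection{Comparison with O'Grady's statement}\label{subsec:corr}
By~\eqref{latog}, a primitive class of divisibility $2$ has square $\equiv-2$ or $-4\pmod 8$. Theorem~4.1 in~\cite{OG} agrees with Theorem~\ref{thm:og6} in divisibility $1$, and asserts that $e^L$ is trivial in both cases of divisibility $2$. Thus the two results differ only when $\dv(L)=2$ and $q(L)\equiv-2\pmod8$. The line bundle $L_\alpha$ on $Y$ with class $\alpha$ is of this kind. For it we have $\ell=0$ and $r=\pm1$, so by~\eqref{pairog} its pairing is the non degenerate one given by the Weil pairing $J[2]\times\wh J[2]\to\{\pm1\}$.

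One can see that $e^{L_\alpha}$ is non trivial from the divisibility $1$ case alone. Let $H$ be the line bundle on $Y$ with class $\wt\theta(0,\Theta,0)$. Then $H$ and $H\otimes L_\alpha$ have divisibility $1$, and their squares are $2$ and $0$. So $e^H$ is non degenerate, while $e^{H\otimes L_\alpha}=e^H\cdot e^{L_\alpha}$ is degenerate.

The source of the discrepancy is Lemma~4.7 in~\cite{OG}. For a smooth curve $C\in|2\Theta|$ with \'etale quotient map $f\colon C\to C/\pm1$, and for $N\in\wh J[2]$, that lemma asserts that $f^*\Nm(N_{|C})\cong N_{|C}$. However,
\[
f^*\Nm(N_{|C})\cong(N\otimes(-1)^*N)_{|C}\cong\cO_C,
\]
whereas $N_{|C}$ is non trivial if $N$ is. The lemma is used there only to lift the group of translations to the double cover branched along the exceptional divisor, and so only affects the case above.

\section{The commutator pairing for rank $4$ vector bundles}\label{sec:rk4}

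The next result contains Theorem~\ref{thm:C}, and also Theorem~5.1 in~\cite{OG}.

\begin{thm}\label{thm:rk4}
Let $\cF$ be a simple rank $4$ vector bundle on a HK fourfold $X$ of Kummer type, with $g^*\cF\cong\cF$ for all $g\in T(X)$. Let $L:=\det\cF$. Then $e^{\cF}=e^L$. If $\dv(L)=2$, then
\[
\coker E^{\cF}\cong
\begin{cases}
0&\text{if $3\nmid q(L)$,}\\
(\ZZ/3)^2&\text{if $3\mid q(L)$.}
\end{cases}
\]
\end{thm}

\begin{proof}
Taking determinants gives a homomorphism $\cG(\cF)\to\cG(L)$ over $T(X)$, which raises scalars to the fourth power. Hence $e^L=(e^{\cF})^4$. Here $m=3$, so $(e^{\cF})^3=1$, and therefore $e^L=e^{\cF}$.

Now apply Theorem~\ref{thm:kum} to $L$. If $\dv(L)=2$, the second equality in~\eqref{invariants} shows that $3\nmid a_1$, so $b_1=1$. The first equality then shows that $b_2=3$ if and only if $3\mid q(L)$.
\end{proof}

\end{document}
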